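\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\A{\mathscr{A}}
\def\cN{\mathcal{N}}
\def\e{\varepsilon}
\def\dist{{\rm dist}}
\def\cone{{\rm cone}}
\def\Gap{{\rm Gap}}
\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\PR}[1]{\mathsf{P}\!\left(#1\right)}

\title{Linearly Convergent Randomized Feasibility-Update Algorithms for Variational Inequalities with Infinitely Many Smooth Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
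We study variational inequalities (VIs) whose feasible set is described by a possibly infinite family of convex constraints that can only be sampled at random. Under the usual error bound in expectation, the known dimension-free rates are sublinear, even for strongly monotone mappings. We show that a linear rate is attainable once the constraint functions have Lipschitz gradients. A modified Korpelevich method with a constant step size and a constant batch size converges linearly, in expectation and almost surely, with no further constraint qualification. When a Slater point is known, an accelerated method needs $\widetilde O(\rho(1+\sqrt{\kappa_g}))$ sampled constraints for strongly monotone VIs and $\widetilde O(\rho/\sqrt{\e})$ for monotone VIs. Here $\rho$ is the regularity constant of the sampling and $\kappa_g$ is a condition number of the constraints. With high probability, the points it produces satisfy every constraint exactly. These bounds involve neither the dimension nor the number of constraints, and they are optimal up to logarithmic factors among zero-respecting methods.
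\end{abstract}

\section{Introduction}
Equilibria of convex multi-agent games, saddle points, and minimizers of convex functions are all solutions of variational inequalities (VIs)~\cite{FP}. When the projection on the feasible set is available, the Korpelevich method~\cite{Kor} solves a strongly monotone Lipschitz VI at a linear rate. This paper concerns feasible sets given by so many functional constraints that a method can only look at a few random ones at a time. We ask whether the linear rate survives in this setting.

In optimization, random feasibility steps originate in~\cite{Polyak}. They were combined with gradient steps in~\cite{Nedic11,NN19} and adapted to smooth constraints in~\cite{SN}. Projections on a polyhedron built from several samples are studied in~\cite{WCLG}, and smoothing techniques in~\cite{Fercoq}. All of these methods have sublinear rates. The recent method of~\cite{CN26} converges linearly up to a tolerance $\e$, but its step size is proportional to $\e$, so its contraction factor tends to one as $\e\to0$. Linear rates are known for feasibility problems~\cite{NRP}, for finitely many linear constraints with one stored dual variable each~\cite{MR}, and when all constraints are linearized at every iteration~\cite{ZL}. The scenario approach~\cite{CG} replaces the family by one sample, whose size is proportional to the dimension. Its margin-based version~\cite{Lauer} pays a power of the margin instead.

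For VIs, random constraint projections were analyzed in~\cite{WB,IJT}. Chakraborty and Nedi\'c~\cite{CN24} treated infinitely many functional constraints. For strongly monotone mappings $F$, they proved that the expected squared distance to the solution $x^*$ is $O(1/T)$ after $T$ iterations. In~\cite{CN25} they obtained the rate $O(1/\sqrt T)$ for monotone stochastic VIs. The methods of~\cite{TB} also allow infinitely many constraints, but they optimize over the constraint index rather than sample it. Table~\ref{tab} compares the closest results with ours.

\begin{table}[t]\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Work & Mapping & Constraints & Mapping evaluations & Constraint samples\\ \hline
\cite{CN24} & Strongly monotone & Lipschitz & $O(1/\e)$ & $O(1/\e)$\\ \hline
Theorem~\ref{thm:linear} & Strongly monotone & Smooth & $O(\ln(1/\e))$ & $O(\ln(1/\e))$\\ \hline
\cite{CN25} & Monotone, stochastic & Lipschitz & $O(1/\e^2)$ & one batch per iteration\\ \hline
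Theorem~\ref{thm:acc} & Monotone & Smooth, Slater & $\widetilde O(1/\e)$ & $\widetilde O(1/\sqrt\e)$\\ \hline
\end{tabular}
\caption{Dependence on the accuracy $\e$ for VIs with infinitely many sampled constraints. The accuracy is a squared distance in the first two rows and a gap function in the last two.}
\label{tab}
\end{table}

The slow rate has a specific cause. Random feasibility steps converge quickly to \emph{some} feasible point, but not to the projection. The analysis therefore carries an error of order $\alpha^2\|F(x^*)\|^2$ per step of size $\alpha$, however many constraints are sampled. We remove this error by showing that a small batch of linearized constraints describes the feasible set up to second order.

\noindent\textit{Contributions:} Let $\rho$ be the regularity constant in Assumption~\ref{as:eb}.
(1)~We prove two sampling theorems in which the dimension does not appear. At any given feasible point, $O(\rho\ln 2\rho)$ random constraints generate the entire normal cone (Theorem~\ref{thm:cone}). Under a Slater condition, $\widetilde O(\rho)$ random linearizations approximate the feasible set with a quadratic error (Theorem~\ref{thm:model}).
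(2)~We give a Korpelevich method that converges linearly with a fixed batch size (Theorem~\ref{thm:linear}). The assumptions are those of~\cite{CN24} with independent sampling, plus Lipschitz constraint gradients. To our knowledge, this is the first dimension-free linear rate for infinitely many sampled constraints that allows $F(x^*)\ne0$, even when $F$ is a gradient. It is impossible without smoothness (Remark~\ref{rem:nonsmooth}).
(3)~We give an accelerated method for monotone and strongly monotone VIs whose outputs are exactly feasible with high probability (Theorem~\ref{thm:acc}).
(4)~We show that its number of constraint samples is optimal up to logarithms among zero-respecting methods (Theorem~\ref{thm:lower}).

As in~\cite{WCLG,ZL}, our methods project on a simple set intersected with a batch of halfspaces. We count oracle calls, and not the arithmetic cost of these projections.

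\noindent\textit{Paper organization:} Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:feas} proves the sampling theorems. Sections~\ref{sec:kor} and~\ref{sec:acc} analyze the two methods. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:concl} discusses limitations.

\noindent\textit{Notations:} The norm is Euclidean, $\Pi_C$ is the projection on a closed convex set $C$, and $\cN_C(x)$ is its normal cone at $x$. The polar of a cone $K$ is $K^\circ$, the nonnegative combinations of a set form $\cone\{\cdot\}$, and $r^+=\max\{r,0\}$. The symbol $\widetilde O$ hides logarithms of the accuracy, the confidence level, and the problem constants, but not of the dimension.

\section{Problem Formulation and Preliminaries}\label{sec:problem}
Given $F:Y\to\R^n$, the problem VI$(S,F)$ is to find $x^*\in S$ such that
\begin{equation}\label{eq:VI}
\la F(x^*),x-x^*\ra\ge0\quad\forall x\in S,\qquad S=\{x\in Y\mid g_a(x)\le0\ \ \forall a\in\A\}.
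\end{equation}
The index set $\A$ is arbitrary and carries a probability distribution. A \emph{constraint sample} at $z\in Y$ draws $\omega$ from this distribution, independently of the past, and returns $g_\omega(z)$ and $\nabla g_\omega(z)$. Our methods never evaluate a sampled constraint at a second point.

\begin{assumption}\label{as:set}
The set $Y\subseteq\R^n$ is closed and convex, and $S\neq\emptyset$. Each $g_a:\R^n\to\R$ is convex and differentiable, and $g_a(x)$ is measurable in $a$.
\end{assumption}
\begin{assumption}\label{as:smooth}
There are $M_g,L_g>0$ such that $\|\nabla g_a(x)\|\le M_g$ and $\|\nabla g_a(x)-\nabla g_a(y)\|\le L_g\|x-y\|$ for all $x,y\in Y$ and $a\in\A$.
\end{assumption}
\begin{assumption}\label{as:F}
There are $L>0$ and $\mu\in[0,L]$ such that $\|F(x)-F(y)\|\le L\|x-y\|$ and $\la F(x)-F(y),x-y\ra\ge\mu\|x-y\|^2$ for all $x,y\in Y$.
\end{assumption}
\begin{assumption}\label{as:eb}
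There is $c>0$ such that $\dist^2(x,S)\le c\,\EXP{(g_\omega^+(x))^2}$ for all $x\in Y$. Increasing $c$ if needed, we take $\rho:=cM_g^2\ge1$.
\end{assumption}

These four assumptions hold throughout. If $\mu>0$, the solution $x^*$ exists and is unique~\cite[Theorem 2.3.3]{FP}, and we write $\kappa=L/\mu$. The games of~\cite{CN24} fit~\eqref{eq:VI}: one samples an agent uniformly and then one of its constraints, which multiplies $c$ by the number of agents. Since $g_a^+(x)\le M_g\,\dist(x,S)$ on $Y$, Assumption~\ref{as:eb} gives
\begin{equation}\label{eq:detect}
\PR{g_\omega(x)>0}\ge1/\rho\qquad\forall x\in Y\setminus S.
\end{equation}

\begin{remark}
The assumptions do not imply that finitely many constraints define $S$. Let $E$ be a closed nowhere dense subset of the unit circle with half of its length. Let $\varphi\ge0$ be a smooth function on $\R^2$ with zero set $\R_+E$ and $\|\nabla^2\varphi\|\le1$. Take $g_a(x)=\|x\|^2-1-\varphi(R_ax)$, with $R_a$ a uniform rotation, and let $Y$ be the disc of radius~$2$. Then $S$ is the unit disc and $c=1/2$ works. Yet any finitely many constraints are all strictly satisfied at some point of the circle.
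\end{remark}

We will need the standard estimate for one Korpelevich step, from a point that may be infeasible.

\begin{lemma}\label{lem:eg}
Let $P\subseteq Y$ be closed and convex, $x\in Y$, $y\in P$, and $0<\alpha\le1/(3L)$. Let $u=\Pi_P[x-\alpha F(x)]$ and $x^+=\Pi_P[x-\alpha F(u)]$. Then
\[\|x^+-y\|^2\le\|x-y\|^2-(1-\alpha^2L^2)\|u-x\|^2-2\alpha\mu\|u-y\|^2-2\alpha\la F(y),u-y\ra.\]
If $y$ solves VI$(P,F)$, then $\|x^+-y\|^2\le(1-\alpha\mu)\|x-y\|^2$.
\end{lemma}
\begin{proof}
The projection inequality for $x^+$ gives
\[\|x^+-y\|^2\le\|x-y\|^2-\|u-x\|^2-\|x^+-u\|^2-2\alpha\la F(u),u-y\ra+2\la x-\alpha F(u)-u,x^+-u\ra.\]
By the projection inequality for $u$, the last term is at most
\[2\alpha\la F(x)-F(u),x^+-u\ra\le\alpha^2L^2\|u-x\|^2+\|x^+-u\|^2.\]
Assumption~\ref{as:F} now yields the first claim. The second follows from $1-\alpha^2L^2\ge2\alpha\mu$ and $2\|u-x\|^2+2\|u-y\|^2\ge\|x-y\|^2$.
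\end{proof}

\section{Randomized Feasibility Updates}\label{sec:feas}
Our feasibility update, Algorithm~\ref{alg:cuts}, linearizes a batch of constraints at one point and keeps the resulting halfspaces.

\begin{algorithm}[h]
\caption{Random Feasibility Cuts}\label{alg:cuts}
\begin{algorithmic}[1]
\REQUIRE $z\in Y$, batch size $N$
\STATE \textbf{Sample:} $\omega_1,\dots,\omega_N$ independently
\STATE \textbf{Output} $P(z)=\{x\in Y\mid g_{\omega_i}(z)+\la\nabla g_{\omega_i}(z),x-z\ra\le0,\ i=1,\dots,N\}$
\end{algorithmic}
\end{algorithm}

By convexity and Assumption~\ref{as:smooth}, we always have
\begin{equation}\label{eq:cut}
S\subseteq P(z),\qquad g_{\omega_i}(x)\le\tfrac{L_g}{2}\|x-z\|^2\quad\forall x\in P(z),\ i=1,\dots,N.
\end{equation}
It remains to control the constraints that were not sampled. Fix $y\in S$, and set
\[Q=\cN_Y(y),\qquad K=\cN_S(y),\qquad d_a=\begin{cases}\nabla g_a(y)/M_g&\text{if }g_a(y)=0,\\0&\text{otherwise.}\end{cases}\]
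Then $Q\subseteq K$, $d_a\in K$, and $\|d_a\|\le1$. The first lemma is a dual form of the error bound.

\begin{lemma}\label{lem:rep}
For all $u\in Q^\circ$,
\begin{equation}\label{eq:lin}
\dist^2(u,K^\circ)\le\rho\,\EXP{(\la d_\omega,u\ra^+)^2}.
\end{equation}
Moreover, each $v\in K$ can be written as $v=q+\EXP{\lambda_\omega d_\omega}$ with $q\in Q$, $\lambda_\omega\ge0$, and $\EXP{\lambda_\omega^2}\le\rho\|v\|^2$.
\end{lemma}
\begin{proof}
Suppose that $y+tu\in Y$ for small $t>0$. Since $S\subseteq y+K^\circ$, we have $\dist(y+tu,S)\ge t\,\dist(u,K^\circ)$. The ratio $g_a^+(y+tu)/t$ is at most $M_g\|u\|$ and tends to $M_g\la d_a,u\ra^+$ as $t\downarrow0$. Assumption~\ref{as:eb} and dominated convergence give~\eqref{eq:lin} for such $u$. These directions are dense in $Q^\circ$, so~\eqref{eq:lin} follows.

Let $W$ be the set of vectors $q+\EXP{\lambda_\omega d_\omega}$ with $q$ and $\lambda$ as in the statement. It is convex. It is also closed, because the allowed $\lambda$ form a weakly compact subset of $L^2$. If $v\notin W$, some $u$ satisfies $\la u,v\ra>\sup_{w\in W}\la u,w\ra$. The supremum is finite, so $u\in Q^\circ$, and it equals $\sqrt\rho\,\|v\|\,\EXP{(\la d_\omega,u\ra^+)^2}^{1/2}$. By~\eqref{eq:lin}, this is at least $\|v\|\,\dist(u,K^\circ)\ge\la u,v\ra$, a contradiction.
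\end{proof}

Approximating the expectation in Lemma~\ref{lem:rep} by an average would leave an error of order $N^{-1/2}$. The next theorem shows that no error is needed.

\begin{theorem}\label{thm:cone}
With probability at least $1-2\rho e^{-N/\rho}$, we have $K=Q+\cone\{d_{\omega_1},\dots,d_{\omega_N}\}$.
\end{theorem}
\begin{proof}
Let $V=K\cap(-K)$ and let $\Pi$ be the projection on $V^\perp$. The cone $K_0=\Pi K=K\cap V^\perp$ is closed and pointed, so it is generated by its extreme rays~\cite[Theorem 18.5]{Rock}. We use the following fact.
\begin{itemize}
\item[$(*)$] Let $w\in K_0$ be zero or span an extreme ray. If $w=w'+\EXP{w_\omega}$ with $w',w_\omega\in K_0$, then $w'\in\R_+w$, and $w_\omega\in\R_+w$ almost surely.
\end{itemize}
Indeed, $\R_+w$ is a face of $K_0$, so it contains $w'$ and $\EXP{w_\omega\mathbf 1_E}$ for every event $E$. Hence, the component of $w_\omega$ orthogonal to $w$ vanishes almost surely. Finally, $K_0\cap\R w=\R_+w$.

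\emph{Step 1: extreme rays.} Let the unit vector $b\notin\Pi Q$ span an extreme ray of $K_0$, and let $A_b$ be the event that $\Pi d_\omega$ is a positive multiple of $b$. Write $b=q+\EXP{\lambda_\omega d_\omega}$ as in Lemma~\ref{lem:rep} and apply $\Pi$. By $(*)$, we have $\Pi q=0$, and $\lambda_\omega\Pi d_\omega=0$ almost surely outside $A_b$. Therefore,
\[1=\EXP{\lambda_\omega\la\Pi d_\omega,b\ra}\le\EXP{\lambda_\omega\mathbf 1_{A_b}}\le\sqrt{\rho\,\PR{A_b}}.\]
The events $A_b$ are disjoint and have probability at least $1/\rho$, so there are at most $\rho$ such rays. With probability at least $1-\rho e^{-N/\rho}$, the sample meets every $A_b$. In that case
\begin{equation}\label{eq:modV}
K=V+Q+\cone\{d_{\omega_1},\dots,d_{\omega_N}\}.
\end{equation}

\emph{Step 2: the subspace $V$.} Let $\tilde d_a=d_a$ if $d_a\in V$, and $\tilde d_a=0$ otherwise. Let $C=V\cap(Q\cap V)^\circ$. For $u\in C$, write $u=q+\EXP{\lambda_\omega d_\omega}$ as in Lemma~\ref{lem:rep}. By $(*)$ with $w=0$, we have $q\in Q\cap V$ and $\lambda_\omega d_\omega=\lambda_\omega\tilde d_\omega$ almost surely. Thus $\|u\|^2\le\mathsf E[\lambda_\omega\la\tilde d_\omega,u\ra^+]$, and the Cauchy--Schwarz inequality gives
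\begin{equation}\label{eq:C}
\EXP{(\la\tilde d_\omega,u\ra^+)^2}\ge\|u\|^2/\rho\qquad\forall u\in C.
\end{equation}
Let $Z=\{u\in C\mid\la\tilde d_{\omega_i},u\ra\le0,\ i=1,\dots,N\}$. This is the polar, within $V$, of the convex cone $(Q\cap V)+\cone\{\tilde d_{\omega_i}\}$. If $Z=\{0\}$, that cone is dense in $V$ and hence equals $V$. In view of~\eqref{eq:modV}, it suffices to show that $\PR{Z\ne\{0\}}\le\rho e^{-N/\rho}$.

Draw one more independent index $\omega_0$, and run Polyak-type feasibility steps from $\tilde d_{\omega_0}$:
\[u_0=\Pi_C[\tilde d_{\omega_0}],\qquad u_i=\Pi_C\big[u_{i-1}-\la\tilde d_{\omega_i},u_{i-1}\ra^+\,\tilde d_{\omega_i}\big],\quad i=1,\dots,N.\]
We have $\|u_i\|^2\le\|u_{i-1}\|^2-(\la\tilde d_{\omega_i},u_{i-1}\ra^+)^2$. By~\eqref{eq:C}, it follows that $\EXP{\|u_N\|^2}\le(1-1/\rho)^N$.

Now fix $\omega_1,\dots,\omega_N$ with $Z\neq\{0\}$, and take a unit vector $u\in Z$. Since $u\in C$, we have $\la\Pi_C[w],u\ra\ge\la w,u\ra$ for every $w$. Since also $\la\tilde d_{\omega_i},u\ra\le0$, we get
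\[\|u_N\|\ge\la u_N,u\ra\ge\dots\ge\la u_0,u\ra\ge\la\tilde d_{\omega_0},u\ra.\]
Averaging over $\omega_0$ and using~\eqref{eq:C} gives $\EXP{\|u_N\|^2\mid\omega_1,\dots,\omega_N}\ge1/\rho$. Hence $\PR{Z\ne\{0\}}\le\rho(1-1/\rho)^N$.
\end{proof}

We apply the theorem at a solution $y=x^*$. Call a batch $\omega_1,\dots,\omega_N$ \emph{$\Lambda$-good} if there are $\lambda_i\ge0$ with
\begin{equation}\label{eq:good}
-F(x^*)-\sum_i\lambda_i\nabla g_{\omega_i}(x^*)\in\cN_Y(x^*),\qquad\lambda_ig_{\omega_i}(x^*)=0\ \ \forall i,\qquad\sum_i\lambda_i\le\Lambda.
\end{equation}
Call the pair $(N_0,\Lambda)$ \emph{admissible} if a batch of size $N_0$ is $\Lambda$-good with probability at least $1/2$. Thus $\Lambda$ plays the role of the norm of the Lagrange multipliers.

\begin{corollary}\label{cor:adm}
\begin{itemize}
\item[(a)] For $N_0=\lceil\rho\ln8\rho\rceil$, there is always a finite $\Lambda$ such that $(N_0,\Lambda)$ is admissible.
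\item[(b)] If some $\bar x\in Y$ has $g_a(\bar x)\le-s<0$ for all $a$, then $\Lambda=\la F(x^*),\bar x-x^*\ra/s$ works in (a).
\item[(c)] If $x^*$ is interior to $Y$, then $\Lambda=\sqrt{2c}\,\|F(x^*)\|$ is admissible with some $N_0=O(\rho^2\ln2\rho)$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Since $-F(x^*)\in K$, Theorem~\ref{thm:cone} shows that the first two conditions in~\eqref{eq:good} can be met with probability at least $3/4$. So the probability of being $\Lambda$-good exceeds $1/2$ for large $\Lambda$.

(b) The first two conditions in~\eqref{eq:good} and convexity give
\begin{equation}\label{eq:mult}
\la F(x^*),x-x^*\ra\ge-\sum_i\lambda_i\la\nabla g_{\omega_i}(x^*),x-x^*\ra\ge-\sum_i\lambda_ig_{\omega_i}(x)\qquad\forall x\in Y.
\end{equation}
Take $x=\bar x$.

(c) Here $Q=\{0\}$ and $C=V$. Summing~\eqref{eq:C} over an orthonormal basis of $V$ gives $\dim V\le\rho$. By Step~1, the span of $K$ then has dimension at most $2\rho$.

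Let $r(u)=\dist(u,K^\circ)$. Since $\la d_a,u\ra\le r(u)$, inequality~\eqref{eq:lin} implies
\[\PR{\la d_\omega,u\ra\ge r(u)/\sqrt{2\rho}}\ge1/(2\rho)\qquad\text{whenever } r(u)>0.\]
These events are halfspace conditions on $d_\omega$ in the span of $K$, so they form a family of VC dimension at most $2\rho+1$. We use the $\e$-net theorem~\cite{HW,BEHW}: in a family of VC dimension $d$, with probability at least $1/2$, a sample of size $O((d/p)\ln(2/p))$ meets every member of probability at least $p$. On this event, for $v=-F(x^*)$ and all $u$,
\[\la v,u\ra\le\|v\|\,r(u)\le\sqrt{2\rho}\,\|v\|\max_i\la d_{\omega_i},u\ra^+.\]
So $v$ lies in $\sqrt{2\rho}\,\|v\|$ times the convex hull of $0,d_{\omega_1},\dots,d_{\omega_{N_0}}$. This is~\eqref{eq:good} with $\Lambda=\sqrt{2\rho}\,\|v\|/M_g=\sqrt{2c}\,\|v\|$.
\end{proof}

Combining~\eqref{eq:cut} and~\eqref{eq:mult}, a $\Lambda$-good batch satisfies
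\begin{equation}\label{eq:key}
-\la F(x^*),x-x^*\ra\le\tfrac{\Lambda L_g}{2}\|x-z\|^2\qquad\forall z\in Y,\ x\in P(z).
\end{equation}
This is all that Section~\ref{sec:kor} needs. Acceleration requires control of $P(z)$ in every direction, which we obtain under one more assumption.

\begin{assumption}\label{as:slater}
The diameter of $Y$ is at most $D$, and $\|F\|\le B$ on $Y$. A point $\bar x$ in the relative interior of $Y$ and a number $s>0$ are known such that $g_a(\bar x)\le-s$ for all $a\in\A$.
\end{assumption}

For $x\in Y$, let $\tau(x)$ be the least $\tau\in[0,1]$ with $(1-\tau)x+\tau\bar x\in S$. For $t\in(0,1)$, let
\[J_t=1+2\max\big\{1,D\sqrt{14L_g/s}\big\}\ln(1/t).\]

\begin{theorem}\label{thm:model}
Let Assumption~\ref{as:slater} hold, and fix $z\in Y$ and $t\in(0,1)$. With probability at least $1-\rho J_te^{-N/\rho}$,
\[\tau(x)\le\max\Big\{t,\ \frac{14L_g}{s}\|x-z\|^2\Big\}\qquad\text{for all }x\in P(z).\]
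\end{theorem}
\begin{proof}
We restrict all functions to the affine hull of $Y$, which does not change $P(z)$. Then $\bar x$ is interior to $Y$, and also to $S$ because the $g_a$ are $M_g$-Lipschitz on $Y$. Let $\Gamma$ be the set of boundary points of $S$ that are interior to $Y$ and at which $S$ has a unique supporting hyperplane. Almost every boundary point of a convex body has a unique supporting hyperplane~\cite[Section 2.2]{Sch}. Hence, every boundary point of $S$ interior to $Y$ is a limit of points of $\Gamma$.

\emph{Step 1: tangent constraints.} For $y\in\Gamma$, let $\nu(y)$ be the outer normal with $\la\nu(y),y-\bar x\ra=1$, and let $A(y)=\{a\mid g_a(y)=0\}$. For small $\gamma>0$, the point $y+\gamma(y-\bar x)$ lies in $Y\setminus S$. So~\eqref{eq:detect} gives $\PR{g_\omega(y)>-\gamma M_gD}\ge1/\rho$. Letting $\gamma\downarrow0$, we get
\begin{equation}\label{eq:mass}
\PR{\omega\in A(y)}\ge1/\rho.
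\end{equation}
For $a\in A(y)$, the gradient $\nabla g_a(y)$ is an outer normal to $S$, and $\la\nabla g_a(y),y-\bar x\ra\ge s$. Thus $\nabla g_a(y)=s_a\nu(y)$ with $s_a\ge s$, and
\[s_a\la\nu(y),x-y\ra\le g_a(x)\le s_a\la\nu(y),x-y\ra+\tfrac{L_g}{2}\|x-y\|^2\qquad\forall x\in Y.\]
The left inequality with~\eqref{eq:cut}, and the right inequality at $x=y'\in\Gamma$, give respectively
\begin{align}
\la\nu(y),x-y\ra&\le\tfrac{L_g}{2s}\|x-z\|^2&&\text{if $x\in P(z)$ and some $\omega_i\in A(y)$,}\label{eq:F1}\\
\la\nu(y),y'-y\ra&\ge-\tfrac{L_g}{2s}\|y'-y\|^2&&\text{if $A(y)\cap A(y')\neq\emptyset$.}\label{eq:F2}
\end{align}

\emph{Step 2: a few representatives.} Let $R(\sigma)=\sqrt{\sigma s/(14L_g)}$, so that $L_gR(\sigma)^2/(2s)=\sigma/28$. Let $h=\min\{1,R(1)/D\}$ and $\sigma_j=t(1+h)^j$ for $j\ge0$. At most $J_t$ indices $j$ have $\sigma_j<1$. For each of them, let $U_j$ be the open ball with center $c_j=(1-\sigma_j)z+\sigma_j\bar x$ and radius $\frac52R(\sigma_j)$.

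Choose a maximal set $\Gamma_j\subseteq\Gamma\cap U_j$ whose sets $A(y)$ are pairwise disjoint. By~\eqref{eq:mass}, it has at most $\rho$ points. These choices do not depend on the sample. So, with probability at least $1-\rho J_te^{-N/\rho}$, the sample meets $A(y)$ for every $y\in\bigcup_j\Gamma_j$. Assume that this happens.

\emph{Step 3: the bound.} Suppose that $x\in P(z)$ violates the claim, and write $\tau=\tau(x)$. Then $t<\tau<1$ and $\|x-z\|<R(\tau)$. The point $y=(1-\tau)x+\tau\bar x$ is on the boundary of $S$ and interior to $Y$. Take $j$ with $\sigma_j<\tau\le\sigma_{j+1}\le2\sigma_j$. Since $\sigma_jR(1)\le R(\sigma_j)$,
\[\|y-c_j\|\le\|x-z\|+(\tau-\sigma_j)D\le\sqrt2\,R(\sigma_j)+\sigma_jR(1)<\tfrac52R(\sigma_j).\]
So $y$ is a limit of points $y'\in\Gamma\cap U_j$. By maximality, each $A(y')$ meets $A(y^\circ)$ for some $y^\circ\in\Gamma_j$, and along a subsequence $y^\circ$ is the same. Since $\|y'-y^\circ\|\le5R(\tau)$, passing to the limit in~\eqref{eq:F2} gives
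\[\la\nu(y^\circ),y-y^\circ\ra\ge-\tfrac{25}{28}\tau.\]
On the other hand,~\eqref{eq:F1} and $\la\nu(y^\circ),\bar x-y^\circ\ra=-1$ give
\[\la\nu(y^\circ),y-y^\circ\ra=(1-\tau)\la\nu(y^\circ),x-y^\circ\ra-\tau\le-\tfrac{27}{28}\tau.\]
This is a contradiction.
\end{proof}

\section{Modified Korpelevich Method}\label{sec:kor}
With a fixed batch size, batches that are not good can occur infinitely often, and each could undo the progress made so far. Algorithm~\ref{alg:kor} prevents this by carrying one halfspace from each iteration to the next. Such a halfspace appears in the subgradient extragradient method~\cite{CGR}, and it acts like the aggregate cut of bundle methods~\cite{Kiwiel}.

\begin{algorithm}[h]
\caption{Modified Korpelevich Method}\label{alg:kor}
\begin{algorithmic}[1]
\REQUIRE $x_0\in Y$, step size $\alpha$, batch size $N$, $H_0=\R^n$
\FOR{$k=0,1,\dots$}
\STATE \textbf{Call Algorithm~\ref{alg:cuts}} at $x_k$ and set $P_k=P(x_k)\cap H_k$
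\STATE \textbf{Update:} $u_k=\Pi_{P_k}[x_k-\alpha F(x_k)]$
\STATE \textbf{Update:} $x_{k+1}=\Pi_{P_k}[x_k-\alpha F(u_k)]$
\STATE \textbf{Update:} $H_{k+1}=\{x\mid\la x_k-\alpha F(u_k)-x_{k+1},\,x-x_{k+1}\ra\le0\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

By induction, $S\subseteq P_k\subseteq H_{k+1}$, so the method is well defined. Let $\mu>0$ and $v=-\alpha F(x^*)$. For a closed convex set $C\ni x^*$, define
\[\phi(x)=2\la v,x-x^*\ra-\|x-x^*\|^2,\qquad\Phi(C)=\max_{x\in C}\phi(x)\ge0.\]
The value $\Phi(C)$ is zero exactly when $x^*$ solves VI$(C,F)$. We track $r_k=\|x_k-x^*\|$ and $b_k=\Phi(H_k)$.

\begin{lemma}\label{lem:step}
Let $\mu>0$ and $0<\alpha\le\frac{1}{3(L+\Lambda L_g)}$. At every iteration of Algorithm~\ref{alg:kor},
\[r_{k+1}^2\le5r_k^2+3b_k,\qquad b_{k+1}\le5r_k^2+2b_k.\]
If the batch of iteration $k$ is $\Lambda$-good, then
\[r_{k+1}^2\le(1-\alpha\mu)r_k^2,\qquad b_{k+1}\le7r_k^2.\]
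\end{lemma}
\begin{proof}
Let $p_k=\Phi(P_k)\le b_k$. The maximizer of $\phi$ on $P_k$ is $x^\circ=\Pi_{P_k}[x^*+v]$. The projection inequality gives $\|x^\circ-x^*\|^2\le\la v,x^\circ-x^*\ra$, so $\|x^\circ-x^*\|^2\le p_k$. By nonexpansiveness, $\|u_k-x^\circ\|\le(1+\alpha L)r_k$. Hence
\begin{equation}\label{eq:u}
\|u_k-x^*\|\le\tfrac43r_k+\sqrt{p_k}.
\end{equation}
Lemma~\ref{lem:eg} with $y=x^*$ gives
\begin{equation}\label{eq:egk}
r_{k+1}^2\le r_k^2-(1-\alpha^2L^2)\|u_k-x_k\|^2-2\alpha\mu\|u_k-x^*\|^2+2\la v,u_k-x^*\ra.
\end{equation}
By~\eqref{eq:u}, the last term is at most $p_k+\|u_k-x^*\|^2\le4r_k^2+3p_k$. This proves the first bound on $r_{k+1}$.

Next, let $e=x_k-x^*-\alpha(F(u_k)-F(x^*))$, so that $x_k-\alpha F(u_k)=x^*+v+e$. For $x\in H_{k+1}$,
\begin{align*}
\phi(x)-\phi(x_{k+1})&=2\la x^*+v-x_{k+1},x-x_{k+1}\ra-\|x-x_{k+1}\|^2\\
&\le-2\la e,x-x_{k+1}\ra-\|x-x_{k+1}\|^2\le\|e\|^2.
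\end{align*}
By~\eqref{eq:u}, $\|e\|\le\frac{13}9r_k+\frac13\sqrt{p_k}$, so $\|e\|^2\le5r_k^2+p_k$. Since $\phi(x_{k+1})\le p_k$, we obtain
\begin{equation}\label{eq:b}
b_{k+1}\le5r_k^2+2p_k.
\end{equation}
This proves the first bound on $b_{k+1}$.

Now let the batch be $\Lambda$-good. By~\eqref{eq:key}, every $x\in P_k$ satisfies
\[2\la v,x-x^*\ra\le\alpha\Lambda L_g\|x-x_k\|^2\le\tfrac23\big(\|x-x^*\|^2+r_k^2\big).\]
Thus $p_k\le r_k^2$, and~\eqref{eq:b} gives $b_{k+1}\le7r_k^2$. Finally, use the first of these inequalities with $x=u_k$ in~\eqref{eq:egk}. Since $1-\alpha^2L^2-\alpha\Lambda L_g\ge\frac23\ge2\alpha\mu$, we get
\[r_{k+1}^2\le r_k^2-2\alpha\mu\big(\|u_k-x_k\|^2+\|u_k-x^*\|^2\big)\le(1-\alpha\mu)r_k^2.\qedhere\]
\end{proof}

The bounds in Lemma~\ref{lem:step} have no additive term. A bad batch only multiplies the current error by an absolute constant, and this yields our main result.

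\begin{theorem}\label{thm:linear}
Let Assumptions~\ref{as:set}--\ref{as:eb} hold with $\mu>0$. Let $(N_0,\Lambda)$ be any admissible pair; one exists with $N_0=\lceil\rho\ln8\rho\rceil$ by Corollary~\ref{cor:adm}. Run Algorithm~\ref{alg:kor} with
\[0<\alpha\le\frac1{3(L+\Lambda L_g)},\qquad N\ge N_0\Big\lceil\log_2\frac{256}{\alpha\mu}\Big\rceil.\]
Then, for all $k\ge0$,
\[\EXP{\|x_k-x^*\|^2}\le\Big(1-\frac{\alpha\mu}2\Big)^k\big(\|x_0-x^*\|^2+\alpha^2\|F(x^*)\|^2\big).\]
Moreover, $(1-\alpha\mu/4)^{-k}\|x_k-x^*\|^2\to0$ almost surely.
\end{theorem}
\begin{proof}
Let $\gamma=\alpha\mu\le1/3$, $\beta=\gamma/28$, and $W_k=r_k^2+\beta b_k$. A batch is good whenever one of its sub-batches is. Splitting it into independent groups of size $N_0$ shows that it fails to be good with probability at most $\gamma/256$. This event is independent of the past.

By Lemma~\ref{lem:step}, $W_{k+1}\le(1-3\gamma/4)r_k^2$ for a good batch, and $W_{k+1}\le6r_k^2+4b_k$ always. Conditioning on the past, we get
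\[\EXP{W_{k+1}\mid x_k,H_k}\le\Big(1-\frac{3\gamma}4+\frac{6\gamma}{256}\Big)r_k^2+\frac{\gamma}{64}\,b_k\le\Big(1-\frac\gamma2\Big)W_k,\]
where we used $\gamma/64\le\beta/2$. Since $b_0=\|v\|^2$ and $\beta\le1$, the first claim follows. It implies that $\sum_k(1-\gamma/4)^{-k}r_k^2$ has finite expectation, which gives the second claim.
\end{proof}

Let $\bar\kappa=(L+\Lambda L_g)/\mu$, and use the largest step size and the smallest batch size allowed. Then an expected squared error $\e$ is reached after $O(\bar\kappa\ln(1/\e))$ mapping evaluations and $O(N_0\bar\kappa\ln(2\bar\kappa)\ln(1/\e))$ constraint samples. The first count is that of the Korpelevich method with exact projections, with $L$ increased by the constraint curvature $\Lambda L_g$. In cases (b) and (c) of Corollary~\ref{cor:adm}, all constants are explicit and free of $n$.

\section{Accelerated Method with Feasible Iterates}\label{sec:acc}
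We now use Assumption~\ref{as:slater} and allow $\mu=0$. Define
\[G=\frac{L_gBD}{s},\qquad\kappa_g=\frac G\mu\ \ (\text{if }\mu>0),\qquad\Gap(w)=\max_{u\in S}\la F(u),w-u\ra.\]
By Corollary~\ref{cor:adm}(b), the constant $G$ bounds the curvature $\Lambda L_g$. If $\mu>0$ and $w\in S$, the choice $u=(w+x^*)/2$ shows that
\begin{equation}\label{eq:gapdist}
\Gap(w)\ge\tfrac\mu4\|w-x^*\|^2.
\end{equation}

Algorithm~\ref{alg:acc} linearizes the constraints at Nesterov's extrapolated point~\cite{Nesterov}, as is done in~\cite{ZL} for finitely many deterministic constraints. It handles $F$ in an inner loop, in the spirit of sliding methods~\cite{LO}. The analysis in~\cite{ZL} relies on one multiplier vector for all iterations, which is unavailable when each batch is new. Instead, we use Theorem~\ref{thm:model} to restore exact feasibility at a second-order cost.

\begin{algorithm}[h]
\caption{Accelerated Method with Random Feasibility Cuts}\label{alg:acc}
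\begin{algorithmic}[1]
\REQUIRE $x_0=w_0=\bar x$, $T$, $N$, $t\in(0,1)$, $\theta_k\in(0,1]$, $\eta_k>0$
\FOR{$k=1,\dots,T$}
\STATE \textbf{Call Algorithm~\ref{alg:cuts}} at $z_k=(1-\theta_k)w_{k-1}+\theta_kx_{k-1}$ and set $P_k=P(z_k)$
\STATE \textbf{Compute:} $x_k\in P_k$ within distance $e_k=\frac{tBD}{B+2(\mu+\eta_k)D}$ of the solution $\hat x_k$ of VI$(P_k,F_k)$, where $F_k(x)=F(x)+\eta_k(x-x_{k-1})$
\STATE \textbf{Update:} $y_k=(1-\theta_k)w_{k-1}+\theta_kx_k$
\STATE \textbf{Update:} $w_k=(1-\tau_k)y_k+\tau_k\bar x$, where $\tau_k=\min\{1,\ t+\frac{14L_g}s\|y_k-z_k\|^2\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Line 3 uses no constraint samples. We carry it out by Korpelevich steps for $F_k$ on $P_k$, started at $x_{k-1}$. By Lemma~\ref{lem:eg}, this takes
\begin{equation}\label{eq:inner}
O\Big(\Big(1+\frac L{\mu+\eta_k}\Big)\ln\frac{2D}{e_k}\Big)
\end{equation}
evaluations of $F$.

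\begin{lemma}\label{lem:acc}
Let Assumption~\ref{as:slater} hold, and let $\eta_k\ge28G\theta_k$ for all $k$. With probability at least $1-T\rho J_te^{-N/\rho}$, the following holds for all $k=1,\dots,T$ and all $u\in S$. We have $w_k\in S$, and the quantities $\Delta_k=\la F(u),w_k-u\ra$ and $R_k=\|x_k-u\|^2$ satisfy
\[\Delta_k+\theta_k\Big(\frac{\eta_k}2+\mu\Big)R_k\le(1-\theta_k)\Delta_{k-1}+\frac{\theta_k\eta_k}2R_{k-1}+2tBD.\]
\end{lemma}
\begin{proof}
The point $z_k\in Y$ is determined before the $k$th batch is drawn. So, with the stated probability, the conclusion of Theorem~\ref{thm:model} holds at $z_1,\dots,z_T$. Assume that it does. If $w_{k-1}\in S\subseteq P_k$, then $y_k\in P_k$ by convexity. Hence $\tau(y_k)\le\tau_k$ and $w_k\in S$. Feasibility follows by induction.

Fix $u\in S$, and let
\[\psi(x)=\la F(u),x-u\ra+\mu\|x-u\|^2+\eta_k\la x-x_{k-1},x-u\ra.\]
Since $u\in P_k$, Assumption~\ref{as:F} gives $\psi(\hat x_k)\le\la F_k(\hat x_k),\hat x_k-u\ra\le0$. On $Y$ we have $\|\nabla\psi\|\le B+2(\mu+\eta_k)D$, so $\psi(x_k)\le tBD$. Equivalently,
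\[\la F(u),x_k-u\ra\le-\mu R_k+\frac{\eta_k}2\big(R_{k-1}-R_k-\|x_k-x_{k-1}\|^2\big)+tBD.\]
Since $y_k-z_k=\theta_k(x_k-x_{k-1})$, the definition of $w_k$ gives
\begin{align*}
\Delta_k&\le\la F(u),y_k-u\ra+\tau_kBD\\
&\le(1-\theta_k)\Delta_{k-1}+\theta_k\la F(u),x_k-u\ra+tBD+14G\theta_k^2\|x_k-x_{k-1}\|^2.
\end{align*}
Substitute the previous inequality. The terms in $\|x_k-x_{k-1}\|^2$ have a nonpositive sum because $\eta_k\ge28G\theta_k$.
\end{proof}

\begin{theorem}\label{thm:acc}
Let Assumptions~\ref{as:set}--\ref{as:eb} and~\ref{as:slater} hold, and let $\e\in(0,BD]$ and $\delta\in(0,1)$. Run Algorithm~\ref{alg:acc} with $t=\e/(4TBD)$, $N=\lceil\rho\ln(T\rho J_t/\delta)\rceil$, and one of the following choices.
\begin{itemize}
\item[(i)] If $\mu>0$: $\theta_k=\theta=\min\{\frac12,(28\kappa_g)^{-1/2}\}$, $\eta_k=\eta=28G\theta$, and $T=\lceil\theta^{-1}\ln(6BD/\e)\rceil$.
\item[(ii)] If $\mu\ge0$ and $\e\le GD^2$: $\theta_k=\frac2{k+1}$, $\eta_k=\frac{56G}k$, and $T=\lceil\sqrt{112GD^2/\e}\,\rceil$.
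\end{itemize}
With probability at least $1-\delta$, all the points $w_k$ lie in $S$ and $\Gap(w_T)\le\e$. The numbers of constraint samples and of mapping evaluations are, respectively,
\begin{align*}
\text{(i)}\quad&O\Big(\rho\,(1+\sqrt{\kappa_g})\ln\frac{6BD}\e\,\ln\frac{2T\rho J_t}\delta\Big)&&\text{and}&&\widetilde O\big(\kappa+\sqrt{\kappa_g}\big),\\
\text{(ii)}\quad&O\Big(\rho\sqrt{\frac{GD^2}\e}\,\ln\frac{2T\rho J_t}\delta\Big)&&\text{and}&&\widetilde O\Big(\frac{LD^2}\e+\sqrt{\frac{GD^2}\e}\Big).
\end{align*}
\end{theorem}
\begin{proof}
Both choices satisfy $\eta_k\ge28G\theta_k$, so the conclusion of Lemma~\ref{lem:acc} holds with probability at least $1-\delta$. Fix $u\in S$, and note that $2TtBD=\e/2$.

(i) We have $\theta\eta/2=14G\theta^2\le\mu/2\le(1-\theta)\mu$. Hence $\theta\eta/2\le(1-\theta)\theta(\eta/2+\mu)$. So $E_k=\Delta_k+\theta(\eta/2+\mu)R_k$ satisfies $E_k\le(1-\theta)E_{k-1}+2tBD$. Strong monotonicity gives $\mu R_0\le2BD$, and so $E_0\le BD+\mu R_0\le3BD$. Therefore,
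\[\Delta_T\le E_T\le3BD\,e^{-\theta T}+\e/2\le\e.\]

(ii) Multiply the inequality of Lemma~\ref{lem:acc} by $k(k+1)$ and drop the term in $\mu$:
\[k(k+1)\Delta_k+56GR_k\le(k-1)k\Delta_{k-1}+56GR_{k-1}+2k(k+1)tBD.\]
Summing over $k$ gives $\Delta_T\le56GD^2/T^2+\e/2\le\e$.

In both cases, maximizing over $u$ bounds the gap. The number of samples is $TN$. For the mapping evaluations, sum~\eqref{eq:inner} over $k$. In case (i), use $\theta(\mu+\eta)\ge\mu/2$. In case (ii), use $\sum_{k\le T}L/\eta_k\le LT^2/(56G)=O(LD^2/\e)$.
\end{proof}

In case (i), the bound~\eqref{eq:gapdist} turns the gap into a distance, and the batch size depends on $\e$ only through $\ln\ln(1/\e)$. In both cases, the number of constraint samples does not depend on $L$ or on the method used in line 3. The terms $\kappa$ and $LD^2/\e$ in the mapping evaluations are needed even without functional constraints~\cite{ZHZ,OX}.

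\section{Lower Bound}\label{sec:lower}
Call a method \emph{zero-respecting} if a coordinate can be nonzero in a query point or in the output only when it is nonzero in $\bar x$, in an earlier value of $F$, or in an earlier sampled gradient. The method may be randomized and may evaluate $F$ any number of times. On the instance below, the methods of~\cite{CN24} and Algorithms~\ref{alg:kor} and~\ref{alg:acc}, started at $\bar x$, are all zero-respecting.

We place Nesterov's quadratic~\cite{Nesterov} in a constraint that is rarely sampled. A related lower bound for deterministic constraints is in~\cite{ZL}.

\begin{theorem}\label{thm:lower}
Let $\rho\ge3$, $\mu>0$, $\kappa_g\ge80$, and $T\ge1$. There is a problem satisfying Assumptions~\ref{as:set}--\ref{as:eb} and~\ref{as:slater} with these values of $\rho,\mu,\kappa_g$, and with $L=\mu$ and $D=5$, that has the following property. The output $\hat x$ of any zero-respecting method that uses at most $T$ constraint samples satisfies
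\[\|\hat x-x^*\|^2\ge\frac18\exp\Big(-\frac{114\,T}{\rho\sqrt{\kappa_g}}\Big)\qquad\text{with probability at least }\tfrac12.\]
\end{theorem}
\begin{proof}
Let $\lambda=\kappa_g\mu/10\ge8\mu$, and let $q\in[\frac12,1)$ solve $(1-q)^2/q=4\mu/\lambda$. Take an integer $m>T$ with $q^{2(m-T)}\le\frac12$. Let $A$ be the $m\times m$ tridiagonal matrix with off-diagonal entries $-1$ and diagonal $(2,\dots,2,2-q)$. Then $0\preceq A\preceq4I$. With $r=\sqrt{1-q^2}$, define
\[f(\xi)=\tfrac18\la A\xi,\xi\ra-\tfrac r4\xi_1,\qquad\xi_i^*=rq^i,\quad i=1,\dots,m.\]
A row-by-row check gives $\mu\xi^*+\lambda\nabla f(\xi^*)=0$. Also $\|\xi^*\|<1$. On the unit ball, $-\frac14\le f\le\frac34$ and $\|\nabla f\|\le\frac54$.

For $x=(\xi,\zeta)\in Y=\{\|\xi\|\le1\}\times[-2,2]$, let
\[F(x)=(\mu\xi,\ \mu\zeta+\lambda),\qquad g_1(x)=f(\xi)-f(\xi^*)-\zeta,\qquad g_0(x)=-1,\]
and let $\PR{\omega=1}=p=3/\rho$. The solution is $x^*=(\xi^*,0)$, with multiplier $\lambda$. An infeasible point of $Y$ becomes feasible when $\zeta$ is increased by $g_1(x)$, so $c=1/p$ works. We can take $M_g^2=3$, $L_g=1$, $\bar x=(0,1)$, $s=\frac34$, $D=5$, and $B=\frac32\lambda$. Then $cM_g^2=\rho$ and $G=10\lambda=\kappa_g\mu$, as required.

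Evaluating $F$ or sampling $g_0$ reveals no new coordinate. Each sample of $g_1$ reveals at most the next coordinate of $\xi$. So, if $g_1$ is sampled $j$ times, then $\hat\xi_i=0$ for $i>j$, and
\[\|\hat x-x^*\|^2\ge r^2\sum_{i=j+1}^mq^{2i}\ge\tfrac12q^{2j+2}\ge\tfrac18q^{2j}.\]
By Markov's inequality, $j\le2pT=6T/\rho$ with probability at least $\frac12$. Finally, $\ln(1/q)\le(1-q)/q\le3\sqrt{\mu/\lambda}$, and $36\sqrt{10}\le114$.
\end{proof}

Thus a squared distance below $\e$ requires $\Omega(\rho\sqrt{\kappa_g}\ln(1/\e))$ samples. For $\e\le1/\kappa_g$, this matches Theorem~\ref{thm:acc}(i) up to the factor $\ln(2T\rho J_t/\delta)$.

For monotone VIs, fix $G$ and $\e\le G/8000$, and apply Theorem~\ref{thm:lower} with $\mu=100\e$. If $T\le\rho\sqrt{\kappa_g}/114$, then by~\eqref{eq:gapdist}, with probability at least $\frac12$ the output is infeasible or has gap at least $\mu/(32e)>\e$. So $\Omega(\rho\sqrt{GD^2/\e})$ samples are needed, which matches Theorem~\ref{thm:acc}(ii) up to the same factor.

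\begin{remark}\label{rem:nonsmooth}
Smoothness cannot be dropped. Use the classical function $f(\xi)=\max_i\xi_i$ of~\cite{NY} in the same construction, with $m=2T\ge\lambda^2/\mu^2$ and $\xi_i^*=-\lambda/(\mu m)$. Let the oracle return the subgradient of the first maximal coordinate. The error bound still holds with $c=1/p$. At most half of the coordinates are revealed, so $\|\hat x-x^*\|^2\ge\lambda^2/(4\mu^2T)$. For nonsmooth constraints in high dimension, the order $1/T$ of~\cite{CN24} therefore cannot be improved by zero-respecting methods.
\end{remark}

\section{Conclusion and Future Directions}\label{sec:concl}
For smooth constraints, the error bound used in randomized feasibility methods is enough for linear convergence. A batch of $\widetilde O(\rho)$ random linearizations can stand in for the whole feasible set, and the resulting sample complexity is optimal up to logarithms.

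Several limitations remain. The methods need bounds on the problem constants, and Algorithm~\ref{alg:acc} needs a Slater point. Outside cases (b) and (c) of Corollary~\ref{cor:adm}, we prove that $\Lambda$ is finite but give no explicit bound. The lower bound covers zero-respecting methods only. Finally, \eqref{eq:mass} shows that Assumption~\ref{as:eb} is restrictive: it fails for the tangent halfspaces of a disc inside $Y$, under every sampling distribution. Optimal rates for such families, and parameter-free versions of the methods, are left for future work.

\end{document}
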